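\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\FP}{{\rm FP}}
\newcommand{\eff}{{\rm eff}}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cU}{{\cal U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}

\title{\bf Infrared quasi fixed points of non-universal soft terms at any
loop order, and their exact screening rate in the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that complex, non-universal soft terms have an infrared quasi fixed
point at any fixed loop order, for any cubic superpotential and any flavour
structure. The trilinear terms need only be obtainable from the superpotential
by a linear variation of the fields. This holds for all trilinear terms of the
three-generation MSSM and NMSSM. Of the initial trilinear terms and scalar
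masses, at most a D-term is remembered. In the top-bottom-tau sector of the
MSSM we determine the residual sensitivity to initial values up to constant
factors, uniformly in the three initial Yukawa couplings. It is
$(1+tY_\eff)^{-\omega}$, where $\omega=(75-3\sqrt{65})/122\simeq0.4165$ at
every loop order and $Y_\eff$ is the smallest of three explicit monomials. This
gives a necessary and sufficient condition for quasi fixed point behaviour.
\end{abstract}

\section{Introduction}

When Yukawa couplings are large at the unification scale, their low energy
values hardly depend on how large they were. This is Hill's infrared quasi
fixed point (IRQFP) \cite{hill}. In a softly broken supersymmetric theory the
same mechanism erases part of the initial soft terms, which reduces the number
of parameters that matter. For the top-bottom-tau sector of the minimal
supersymmetric standard model (MSSM), Auberson and Moultaka \cite{am} solved
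the one-loop renormalization group equations (RGEs) of the Yukawa couplings by
iteration. Kazakov and Moultaka \cite{km} treated real soft terms, and obtained
the IRQFP when the initial couplings $Y_k^0$ tend to infinity with fixed
ratios. Huang, Liao, Yan and Zhu \cite{hlyz} extended the solution to complex
soft terms. They concluded that the trilinear couplings $A_k$ and the scalar
mass sums $\Sigma_k$ lose their initial values once all three $Y_k^0$ are large
enough.

The one-loop method was later applied to the model with a singlet (NMSSM)
\cite{mmr}, and to general sets of Yukawa couplings with diagonal anomalous
dimensions \cite{mm}. In these models some couplings can vanish at the IRQFP.
Ref.~\cite{mmr} found that the corresponding $A_k$ is then not screened,
although its product with the coupling is. A separate line of work concerns
true fixed points. Their infrared stability passes to the soft terms
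\cite{lr,jj}. Near a stable conformal fixed point this is true to all orders,
and the scalar masses that survive are associated with global symmetries
\cite{kt,ns}. These arguments linearize about a fixed point whose stability is
known or assumed. They do not cover the IRQFP, which is a transient regime with
several independently running gauge couplings.

Three questions are thus left open by these works. Does the IRQFP of the soft
terms survive higher loops, where $Y^0\to\infty$ makes no sense? Does it
survive flavour mixing, where the iterative solution is unavailable? Exactly
when, and how fast, is it reached in the MSSM? We answer all three. The
one-loop equations are invariant under
$(\alpha,Y,t)\to(\lambda\alpha,\lambda Y,t/\lambda)$. Hill's limit is therefore
equivalent at one loop to
\begin{equation}
\alpha^0\to0\quad\mbox{with $\alpha^0t$ and $Y^0$ fixed}, \label{limit}
\end{equation}
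and in this form it can be taken at any loop order with $Y^0$ perturbative.

We use three known ideas for the general theory: the relation between
superpotential RG flow and a moment map \cite{gkstw}, the distance decreasing
property of the Kempf--Ness flow \cite{grs}, and the convergence of moment map
flows by the theorem of {\L}ojasiewicz \cite{loj}. For the MSSM we start from
the integral form of Ref.~\cite{am}.

Section 2 solves the RGEs of a general theory in the limit (\ref{limit}) and
arrives at Theorem 1. Section 3 derives upper and lower bounds for the MSSM,
collected in Theorem 2. Section 4 concludes.

\section{Solution of the RGEs in the Quasi Fixed Point Limit}

Consider $N$ chiral superfields and a gauge group made of simple factors and at
most one $U(1)$, with charge matrix $q$. Let $\alpha_i=g_i^2/16\pi^2$, let
$C_i$ be the quadratic Casimir matrices, and let $t=\log(M_{GUT}^2/Q^2)$. The
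Yukawa and trilinear couplings, divided by $4\pi$, are gauge invariant
symmetric tensors $y^{ijk}$ and $h^{ijk}$. The gaugino masses $M_i$ are complex
and the scalar mass matrix $m^2$ is Hermitian.

Let $\fh$ be the algebra of $N\times N$ matrices that commute with the gauge
group, with $\langle X,X'\rangle=\tr X^\dagger X'$. An invertible $g\in\fh$
acts on tensors by $g[y]=(g\otimes g\otimes g)y$. For $X\in\fh$ put
\[
(X\cdot y)^{ijk}=X^i{}_ly^{ljk}+X^j{}_ly^{ilk}+X^k{}_ly^{ijl},
\]
and define
\[
\langle y,y'\rangle=\tfrac16\bar y_{ijk}y'^{ijk},\qquad
\mu(y',y)^i{}_j=\tfrac12y'^{ikl}\bar y_{jkl},\qquad \mu(y)=\mu(y,y).
\]
Then $\tr[X\mu(y',y)]=\langle y,X\cdot y'\rangle$. Since $\mu(y)\ge0$ and
$\tr\mu(y)=3|y|^2$,
\begin{equation}
9|y|^4/N\le|\mu(y)|^2\le9|y|^4 . \label{mu}
\end{equation}

To all orders the RGEs have the form \cite{soft}
\[
\dot y=-\tfrac12\gamma\cdot y,\qquad
\dot h=-\tfrac12\gamma\cdot h+\gamma_1\cdot y,\qquad
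\gamma_1=\Big(\sum_iM_i\alpha_i\frac{\partial}{\partial\alpha_i}
-h\frac{\partial}{\partial y}\Big)\gamma .
\]
We truncate all beta functions at an arbitrary fixed loop order, in the
$\overline{\rm DR}'$ scheme. Our one assumption on the form of the soft terms is
\begin{equation}
h^0=X^0\cdot y^0\quad\mbox{for some } X^0\in\fh . \label{hyp}
\end{equation}
The matrix $X^0$ need not be real, Hermitian or diagonal. In the MSSM with
invertible Yukawa matrices, arbitrary trilinear matrices are obtained by letting
$X^0$ act on $U$, $D$ and $E$. In the NMSSM its entries on the singlet and on
$H_2$ supply the two further terms. If $\dot X=\frac12[X,\gamma]+\gamma_1$, then
$X\cdot y$ solves the equation for $h$. Hence $h=X\cdot y$ at all scales.

Introduce the linear operator
$\cL_yX=\frac12[\mu(X\cdot y,y)+\mu(y,X^\dagger\cdot y)]$ on $\fh$. It is
self-adjoint and non-negative, because
\begin{equation}
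\langle X,\cL_yX\rangle=\tfrac12|X\cdot y|^2+\tfrac12|X^\dagger\cdot y|^2 .
\label{pos}
\end{equation}
Its kernel $\fs(y)$ is the complex span of the generators of the unitary
flavour symmetries of $y$. Taking the trace against any element of $\fh$ shows
that $\mu(X\cdot y,y)-\mu(y,X^\dagger\cdot y)=[X,\mu(y)]$. With this identity
and the loop parameter $\kappa=|y|^2+\sum_i\alpha_i$, the RGEs \cite{soft,mv}
become
\begin{align}
\dot\alpha_i&=-\alpha_i^2\,[b_i+O(\kappa)], \label{ra}\\
\dot y&=-\tfrac12[\mu(y)-G+O(\kappa^2)]\cdot y, \label{ry}\\
\dot M_i&=-b_i\alpha_iM_i+\alpha_iO(\kappa)(|M|+|X|), \label{rM}\\
\dot X&=-\cL_yX-G_1+O(\kappa^2)(|M|+|X|), \label{rX}\\
\dot m^2&=-\cL_ym^2-\mu(X\cdot y)+G_2-\alpha_1q\tr(qm^2)\nonumber\\
&\qquad+O(\kappa^2)(|m^2|+|M|^2+|X|^2). \label{rm}
\end{align}
The matrices
\[
G=2\sum_i\alpha_iC_i,\qquad G_1=2\sum_i\alpha_iM_iC_i,\qquad
G_2=4\sum_i\alpha_i|M_i|^2C_i
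\]
commute with all of $\fh$. The higher loop remainders are polynomials. The one
in (\ref{ry}) lies in $\fh$, and those in (\ref{rM}) and (\ref{rX}) are linear
in $(M,X)$. The one in (\ref{rm}) is a term linear in $m^2$ plus a term
quadratic in $(M,X)$ and their conjugates. We shall not need their coefficients.

\paragraph{Bounds on the solution.}
Fix $\hat\alpha_i>0$ and $z_1>0$ with $1+b_i\hat\alpha_iz_1>0$, so that no
gauge Landau pole is met. We consider
\begin{equation}
\alpha_i^0=\ep\hat\alpha_i,\qquad 0\le t\le T=z_1/\ep,\qquad
0<|y^0|^2\le\eta,\qquad \ep\le\eta, \label{range}
\end{equation}
where $\eta$ is a small constant. The mass unit is chosen so that $|M^0|$,
$|X^0|$ and $|m_0^2|$ are at most $1$. The letter $K$ denotes positive
constants that depend only on the field content, the loop order,
$\hat\alpha_i$ and $z_1$. In particular they do not depend on $y^0$, $\ep$ or
$\eta$.

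As long as $\kappa$ stays below a small constant, (\ref{ra}) gives
$\alpha_i\le K\ep$. Eqs.~(\ref{mu}) and (\ref{ry}) then give
$d|y|^2/dt\le-|y|^4/K+K\ep|y|^2$. It follows that
\begin{equation}
\kappa\le\frac{K\eta}{1+\eta t},\qquad \int_0^T\kappa^2dt\le K\eta,\qquad
\int_0^T\kappa\,dt\le K\log\frac1\ep . \label{kappa}
\end{equation}
For small $\eta$ the first bound keeps $\kappa$ below the constant assumed, so
(\ref{kappa}) holds on all of $[0,T]$.

Because $\cL_y\ge0$, the logarithmic growth rate of $|M|+|X|$ is at most
$K(\ep+\kappa^2)$, whose integral is bounded. Next, (\ref{pos}) gives
$d|X|^2/dt\le-|X\cdot y|^2+K(\ep+\kappa^2)$. The source $\mu(X\cdot y)$ in
(\ref{rm}) is therefore integrable, and Gronwall's inequality bounds $m^2$. Thus
\begin{equation}
|M|+|X|+|m^2|\le K,\qquad \int_0^T|h|^2dt\le K . \label{bdd}
\end{equation}
Integrating (\ref{ra}) and (\ref{rM}) now gives
\begin{equation}
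\alpha_i=\frac{\alpha_i^0}{1+b_i\alpha_i^0t}+O\Big(\ep^2\log\frac1\ep\Big),
\qquad
M_i=\frac{M_i^0}{1+b_i\alpha_i^0t}+O\Big(\ep\log\frac1\ep\Big). \label{aM}
\end{equation}

Put $z=\ep t$ and $y_\ep(z)=\ep^{-1/2}y(z/\ep)$. Then $|y_\ep|^2\le K/z$, and
in the variable $z$ the terms $O(\kappa^2)$ become $O(\ep/z^2)$. By the
Arzel\`a--Ascoli theorem, every sequence $\ep\to0$ has a subsequence along
which $(y_\ep,M,X,m^2)$ converges uniformly on compact subsets of $(0,z_1]$.
Here $y^0$ is fixed, but the initial soft terms may vary along the sequence.
The limit solves the one-loop equations in $z$, with gauge couplings
$\hat\alpha_i/(1+b_i\hat\alpha_iz)$, and its $X$ and $m^2$ are bounded. We call
it a \emph{limit solution} and write $\hat y(z)$ for its Yukawa coupling. The
rest of the derivation identifies the limit solutions.

\paragraph{A comparison inequality.}
Define
\[
d(y,y')=\inf\{\,|\log gg^\dagger|:\ g\in\fh\mbox{ invertible},\ y=g[y']\,\},
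\]
with $d=\infty$ if there is no such $g$. The quantity $|\log gg^\dagger|$ is the
invariant Riemannian distance from $1$ to $gg^\dagger$ among positive matrices.
Hence $d$ is symmetric and obeys the triangle inequality. It is unchanged when
$y$ and $y'$ are multiplied by the same nonzero number. The sets
$\{g:|\log gg^\dagger|\le\delta\}$ are compact. So upper bounds on $d$ pass to
limits, and $d=0$ exactly when $y$ and $y'$ are related by a unitary element of
$\fh$.

Suppose that $Z(t),E(t)\in\fh$, that $Z$ commutes with $\fh$, and that
\[
\dot y=-\tfrac12[\mu(y)-Z+E]\cdot y,\qquad
\dot y'=-\tfrac12[\mu(y')-Z]\cdot y' .
\]
We claim that for $t\ge t_0$
\begin{equation}
d(y(t),y'(t))\le d(y(t_0),y'(t_0))+\int_{t_0}^t|E|\,dt' . \label{comp}
\end{equation}
Indeed, the relation $y=g[y']$ is preserved if
$\dot g=-\frac12[\mu(y)+E]g+\frac12g\mu(y')$. Write $g=e^{P/2}u$ with $P$
Hermitian and $u$ unitary, and let $w=u[y']$. Then
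\[
\frac12\frac{d}{dt}|P|^2=\tr\Big[Pe^{-P}\frac{d}{dt}(gg^\dagger)\Big]
=-\langle y,P\cdot y\rangle+\langle w,P\cdot w\rangle-{\rm Re}\tr PE .
\]
Decompose $w=\sum_pw_p$ with $P\cdot w_p=pw_p$. Since $y=\sum_pe^{p/2}w_p$, the
first two terms add up to $-\sum_pp(e^p-1)|w_p|^2\le0$. Thus $d|P|/dt\le|E|$,
which proves (\ref{comp}).

\paragraph{The Yukawa couplings.}
Let $y^{(0)}(t)$ be the solution of (\ref{ry}), higher loops included, with
$\ep=0$ and initial value $y^0$. Fix $t_0>0$, and let $\tilde y$ solve
$d\tilde y/dt=-\frac12\mu(\tilde y)\cdot\tilde y$ with
$\tilde y(t_0)=y^{(0)}(t_0)$. Then $v=\sqrt t\,\tilde y$ obeys
\[
\frac{dv}{d\log t}=\tfrac12\,[v-\mu(v)\cdot v]
=-\nabla\Big(\tfrac18|\mu(v)|^2-\tfrac14|v|^2\Big).
\]
By (\ref{mu}), $9/N\le d|\tilde y|^{-2}/dt\le9$, so $v$ is bounded. A bounded
trajectory of the gradient flow of a real analytic function converges to a
critical point \cite{loj}. Hence $v$ tends to a point $y_*(t_0)$ of the compact
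set
\begin{equation}
\mu(y_*)\cdot y_*=y_*,\qquad 1/9\le|y_*|^2\le N/9 . \label{crit}
\end{equation}
Choose once and for all an accumulation point $y_*$ of $y_*(t_0)$ as
$t_0\to\infty$. It also satisfies (\ref{crit}).

We have $y(t_0)=g(t_0)[y^0]$, where $\dot g=-\frac12\gamma g$ and $g(0)=1$. As
$g(t_0)$ is continuous in $\ep$, $d(y(t_0),\tilde y(t_0))\to0$ when $\ep\to0$.
Apply (\ref{comp}) with $Z=0$ and $E=-G+O(\kappa^2)$. By (\ref{kappa}),
\[
d(y(t),\tilde y(t))\le o(1)+K(\ep t+1/t_0).
\]
Multiply both tensors by $\sqrt t$ and set $t=z/\ep$. Letting first $\ep\to0$
and then $t_0\to\infty$, we find that every limit solution obeys
\begin{equation}
d(\sqrt z\,\hat y(z),y_*)\le Kz . \label{start}
\end{equation}

Let $\hat y$ and $\hat y'$ be two limit solutions. Eq.~(\ref{comp}) with $Z=G$
and $E=0$, together with (\ref{start}), gives
$d(\hat y(z_1),\hat y'(z_1))\le2Kz$ for every $z>0$. The two are therefore
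related by a unitary matrix at $z_1$. By uniqueness for the one-loop equation,
the same matrix relates them at all $z$. Call one limit solution $y^\FP$. For
each $\ep$, change the flavour basis by a constant unitary $u_\ep\in\fh$ that
minimizes $|u_\ep[y_\ep(z_1)]-y^\FP(z_1)|$. In this basis $y_\ep\to y^\FP$.

Now let $v(z)=\sqrt z\,y^\FP(z)$. By (\ref{start}) it lies within $O(z)$ of the
unitary orbit of $y_*$, on which $v-\mu(v)\cdot v$ vanishes. Thus
\[
z\frac{dv}{dz}=\tfrac12[v-\mu(v)\cdot v]+\tfrac12zG\cdot v=O(z).
\]
So $v(z)$ converges as $z\to0$ to a point of that orbit. We rename this point
$y_*$, and have $v(z)=y_*+O(z)$.

\paragraph{The soft terms.}
The tensor $y_*$ can have more symmetry than $y^0$, and $\cL_y$ then has
eigenvalues that are arbitrarily small compared with $1/t$. We show that this
does not happen along $y^\FP$, because
\begin{equation}
\fs(y^\FP(z))=\fs(y_*)\qquad(0<z\le z_1). \label{sym}
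\end{equation}
The one-loop equation is covariant under unitary elements of $\fh$, so $\fs$ is
constant along each of its solutions. Letting $z\to0$ gives
$\fs(y^\FP)\subset\fs(y_*)$. For the converse, let $y_\delta$ be the one-loop
solution that equals $y_*/\sqrt\delta$ at $z=\delta$. It has
$\fs(y_\delta)=\fs(y_*)$. By (\ref{comp}) and (\ref{start}),
$d(y_\delta(z_1),y^\FP(z_1))\le K\delta$. Hence $y^\FP(z_1)$ is a limit of
unitary transforms of $y_\delta(z_1)$. The dimension of the kernel of $\cL$
cannot drop in a limit, so $\dim\fs(y^\FP)\ge\dim\fs(y_*)$. This proves
(\ref{sym}).

Let $\Pi$ be the orthogonal projection of $\fh$ onto $\fs(y_*)^\perp$. The
operator $z\cL_{y^\FP(z)}=\cL_{v(z)}$ is continuous on $[0,z_1]$ and has a
constant kernel. It therefore commutes with $\Pi$, and is at least $\nu\Pi$ for
some $\nu>0$. The propagator $\cU(z,z')$ of $dX/dz=-\cL_{y^\FP}X$ thus obeys
$\|\cU(z,z')\Pi\|\le(z'/z)^\nu$ for $z'\le z$. For any limit solution,
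\[
\Pi X(z)=\cU(z,\delta)\Pi X(\delta)-\int_\delta^z\cU(z,z')\Pi G_1(z')\,dz' .
\]
Since $X$ is bounded, the first term vanishes as $\delta\to0$. Hence $\Pi X$
equals
\begin{equation}
X^\FP(z)=-\int_0^z\cU(z,z')\,\Pi G_1(z')\,dz' . \label{XFP}
\end{equation}
By (\ref{sym}), $X\cdot y^\FP=X^\FP\cdot y^\FP$. Gauge invariance gives
$\Pi q=0$. The same argument applied to (\ref{rm}) then shows that $\Pi m^2$
equals
\begin{equation}
m^2_\FP(z)=\int_0^z\cU(z,z')\,\Pi\big[G_2-\mu(X^\FP\cdot y^\FP)\big](z')\,dz' .
\label{mFP}
\end{equation}
These formulae hold along every convergent subsequence, with arbitrary bounded
initial soft terms. We have therefore proved our first main result.

\begin{theorem}
Fix the field content, the loop order, $\hat\alpha_i$ and $z_1$. There is
$\eta>0$ such that the following holds for every $y^0$ with $0<|y^0|^2\le\eta$.
There are a solution $y_*$ of (\ref{crit}), a one-loop solution $y^\FP$ with
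$\sqrt z\,y^\FP(z)=y_*+O(z)$, and a flavour basis for each $\ep$, all
independent of the soft terms, such that at $t=z/\ep$
\[
\ep^{-1/2}y\to y^\FP(z),\qquad \ep^{-1/2}h\to X^\FP(z)\cdot y^\FP(z),\qquad
\Pi m^2\to m^2_\FP(z)
\]
as $\ep\to0$. The convergence is uniform for $z$ in compact subsets of
$(0,z_1]$ and for bounded complex $M^0$, $X^0$, $m_0^2$, with $h^0$ given by
(\ref{hyp}). The limits (\ref{XFP}) and (\ref{mFP}) do not depend on $X^0$ or
$m_0^2$. The remaining part $(1-\Pi)m^2$ is bounded and is a D-term, that is, a
Hermitian generator of a symmetry of $y_*$.
\end{theorem}

In particular $\ep^{-1/2}m^2\cdot y\to m^2_\FP\cdot y^\FP$, which is the matrix
form of the IRQFP of the sums $\Sigma_k$. Both $\cL_y$ and $\Pi$ commute with
Hermitian conjugation. So $X^\FP=\sum_iM_i^0H_i$ with Hermitian matrices $H_i$
that do not depend on the soft terms. The only phases of the initial soft terms
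that reach the trilinear couplings are those of the gaugino masses.

Assumption (\ref{hyp}) cannot simply be dropped. Take three singlets with
superpotential $\lambda(\Phi_1^3+\Phi_2^3+\Phi_3^3)+\lambda'\Phi_1\Phi_2\Phi_3$
and trilinear couplings $A\lambda$ and $A'\lambda'$. The discrete symmetry
makes $\gamma$ and $\gamma_1$ multiples of the identity. Both
$\lambda/\lambda'$ and $A-A'$ are then scale independent to all orders, so
$A-A'$ is never screened.

\section{Exact Dependence of the MSSM Soft Terms on Their Initial Values}

We now specialize to the system of Refs.~\cite{km,hlyz}, with
$Y_k=|y_k|^2/16\pi^2>0$ for the usual couplings $y_k$, $k=t,b,\tau$, and
diagonal scalar masses. Let $\Sigma_k$ be the sum of the three squared scalar
masses at the vertex $k$. Eqs.~(\ref{ry}), (\ref{rX}) and (\ref{rm}) become
\begin{align}
\dot Y_k&=Y_k\Big(r_k-\sum_la_{kl}Y_l\Big),\qquad
r_k=\sum_ic_{ki}\alpha_i+O(\kappa^2), \label{Y}\\
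\dot A_k&=-\sum_la_{kl}Y_lA_l-\sum_ic_{ki}\alpha_iM_i+O(\kappa^2), \label{A}\\
\dot\Sigma_k&=-\sum_la_{kl}Y_l(\Sigma_l+|A_l|^2)
+2\sum_ic_{ki}\alpha_i|M_i|^2+O(\kappa^2). \label{S}
\end{align}
Here $c_{ki}$ is twice the sum of $C_i$ over the three fields at the vertex,
and
\[
a=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
a^{-1}=\frac1{122}\begin{pmatrix}21&-4&1\\-4&24&-6\\3&-18&35\end{pmatrix}.
\]
In this section the $Y_k^0$ are not held fixed. They range over all of
(\ref{range}), with arbitrary hierarchies. We write $[Y]$ for the diagonal
matrix with entries $Y_k$.

The row sums of $a^{-1}$ form the vector $x=(9,7,10)/61$. The matrix $61\,a[x]$
has characteristic polynomial $(\lambda-61)(\lambda^2-75\lambda+1260)$. The
smallest eigenvalue of $a[x]$ is therefore
\begin{equation}
\omega=\frac{75-3\sqrt{65}}{122}\simeq0.4165 . \label{omega}
\end{equation}
Define $\log Y_\eff=\min_k(a^{-1}\log Y^0)_k/x_k$, that is,
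\begin{equation}
Y_\eff=\min\left\{
\left(\frac{(Y_t^0)^{21}Y_\tau^0}{(Y_b^0)^4}\right)^{\frac1{18}},\
\left(\frac{(Y_b^0)^{12}}{(Y_t^0)^2(Y_\tau^0)^3}\right)^{\frac17},\
\left(\frac{(Y_t^0)^3(Y_\tau^0)^{35}}{(Y_b^0)^{18}}\right)^{\frac1{20}}
\right\}, \label{Yeff}
\end{equation}
and put
\begin{equation}
t_*=1/Y_\eff,\qquad R(t)=(1+tY_\eff)^{-\omega}. \label{R}
\end{equation}
Multiplying $a^{-1}\log Y^0\ge x\log Y_\eff$ by the non-negative matrix $a$
shows that $Y_\eff\le\min_kY_k^0\le\eta$.

We have $a=S[n]$, where $n=(3,3,1)$ and $S$ is symmetric and positive definite.
We use the norm $\|v\|^2=v^\dagger S^{-1}v$. For any positive vector $\phi$,
the matrix $a[\phi]$ is self-adjoint in this norm, and
\begin{equation}
v^\dagger S^{-1}a[\phi]v=\sum_kn_k\phi_k|v_k|^2 . \label{form}
\end{equation}

\paragraph{Entry into the fixed point regime.}
We first show that $t_*$ marks the time when the last Yukawa coupling reaches
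the size $1/t$. To include the case $t_*>T$, continue (\ref{Y}) beyond $T$ with
$r_k=0$. By (\ref{kappa}), $\int_0^\infty|r_k|\,dt\le K$. Let
$I_k=\int_0^tY_k$ and $F_k=\exp(a_{kk}I_k)$. At one loop the $F_k$ are the
denominators in the solution of Ref.~\cite{am}. From (\ref{Y}),
\begin{equation}
\dot F_k=a_{kk}Y_kF_k
=a_{kk}Y_k^0\,e^{\int_0^tr_k}\prod_{l\ne k}F_l^{-a_{kl}/a_{ll}} . \label{F}
\end{equation}
The $F_l$ increase, so $\dot F_k(t)\le K\dot F_k(t')$ for $t'\le t$.
Integrating over $t'$ gives $t\dot F_k\le KF_k$. Consequently
\[
F_k(t)\le F_k(t')+K(t-t')\dot F_k(t')\le K(t/t')F_k(t').
\]
The sums $\sum_{l\ne k}a_{kl}/a_{ll}$ are $1/6$, $5/12$ and $1/2$. (The role of
such sums being below one was noted in Ref.~\cite{mm}.) Inserting the last
bound in (\ref{F}) thus gives $\dot F_k(t')\le K(t/t')^{1/2}\dot F_k(t)$.
Integrating over $t'$ again gives $F_k-1\le Kt\dot F_k$. We have found
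\begin{equation}
K^{-1}(1-1/F_k)\le tY_k\le K . \label{tY}
\end{equation}

Put $\zeta_k=-\log(tY_k)$. By (\ref{tY}), for each $k$ either $|\zeta_k|\le K$,
or else $\zeta_k>0$ and $I_k<1$. Let $w=a^{-1}\log(tY^0)$ and $\xi=I-w$.
Integration of (\ref{Y}) gives $a\xi=\zeta+O(1)$. For $t\ge t_*$ all $w_k$ are
non-negative, so in the second alternative $\xi_k<1$ and
$\xi_k\zeta_k\le\zeta_k$. In both alternatives
$\xi_k\zeta_k\le K(1+|\xi|)$. The matrix $[n]a=[n]S[n]$ is positive definite,
so
\[
K^{-1}|\xi|^2\le\xi^T[n]a\,\xi\le K(1+|\xi|).
\]
Thus $\xi$ and $\zeta$ are bounded. At $t=t_*$ we have $w_j=0$ for an index $j$
that attains the minimum in (\ref{Yeff}). Therefore
\begin{equation}
K^{-1}\le tY_k\le K\quad(t\ge t_*,\mbox{ all }k),\qquad F_j(t_*)\le K .
\label{entry}
\end{equation}

For $t\ge t_*$ let $v_k=\log(tY_k/x_k)$. Since $ax=(1,1,1)^T$, we have
$t\dot v=-a[\phi]v+tr$, where $\phi_k=x_k(e^{v_k}-1)/v_k\ge1/K$. By
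(\ref{form}), $d\|v\|/dt\le-\|v\|/(Kt)+\|r\|$. Integrating this inequality
gives
\begin{equation}
\int_{t_*}^\infty|tY-x|\,\frac{dt}t\le K . \label{L1}
\end{equation}

\paragraph{The propagator.}
Let $U(t,t')$ be the propagator of $\dot v=-a[Y]v$, where $Y$ is the solution of
the full equation (\ref{Y}). We claim that for $t'\le t$
\begin{equation}
\|U(t,t')\|\le K\frac{R(t)}{R(t')},\qquad \|U(t,0)\|\ge\frac{R(t)}K .
\label{U}
\end{equation}
Before $t_*$ we have $2^{-\omega}\le R\le1$, and $\|v\|$ does not increase, by
(\ref{form}). After $t_*$ we have
$t\,d\|v\|/dt\le(-\omega+K|tY-x|)\|v\|$. With (\ref{L1}) this proves the upper
bound.

For the lower bound we must exclude a cancellation of the slowest mode. Let
$J={\rm diag}(1,-1,1)$ and $B(t)=JU(t,0)Je_j$, where $e_j$ is the basis vector
with the index $j$ of (\ref{entry}). Since $a_{t\tau}=a_{\tau t}=0$,
\begin{equation}
\dot B_k=-a_{kk}Y_kB_k+\sum_{l\ne k}a_{kl}Y_lB_l . \label{B}
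\end{equation}
The off-diagonal coefficients are non-negative, so all $B_k$ stay non-negative.
Hence $B_j\ge1/F_j\ge1/K$ for $t\le t_*$. By the Perron--Frobenius theorem,
$Ja[x]J$ has a left eigenvector $p$ with positive entries and eigenvalue
$\omega$. Since $|B|\le Kp^TB$,
\[
t\frac{d}{dt}\,p^TB\ge-(\omega+K|tY-x|)\,p^TB .
\]
By (\ref{L1}), $p^TB\ge(t_*/t)^\omega/K$ for $t\ge t_*$. This completes the
proof of (\ref{U}).

By (\ref{U}), a source $f$ added to $\dot v=-a[Y]v$ changes $v(t)$ by at most
$KR(t)\int_0^t|f|R^{-1}dt'$. On $[0,T]$ we have
$R^{-1}\le(1+\eta t)^\omega\le K\ep^{-\omega}$. Since $\omega<1$,
Eq.~(\ref{kappa}) gives
\begin{equation}
\int_0^T\Big(\kappa^2+\ep^2\log\frac1\ep\Big)\frac{dt}R
\le K\Big(\eta+\ep^{1-\omega}\log\frac1\ep\Big)\le K\sqrt\eta . \label{src}
\end{equation}
This estimate is the reason why higher loops cannot change the exponent.

\paragraph{Sensitivity to the initial values.}
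Change $A^0$ by a vector $\delta A^0$ of unit norm. By linearity and
(\ref{bdd}), the responses $\delta A$ and $\delta M$ are bounded. As
$\delta M(0)=0$, Eq.~(\ref{rM}) gives $\delta M=O(\ep\log\frac1\ep)$. So
$\delta A$ obeys $\dot v=-a[Y]v$ with a source of the size appearing in
(\ref{src}). Likewise, a unit change of $m_0^2$ gives a bounded $\delta m^2$,
and $\delta\Sigma$ obeys the same equation with a source $O(\kappa^2)$. In the
two cases respectively,
\begin{equation}
\delta A=U(t,0)\,\delta A^0+O(\sqrt\eta\,R),\qquad
\delta\Sigma=U(t,0)\,\delta\Sigma^0+O(\sqrt\eta\,R). \label{resp}
\end{equation}
Every $\delta\Sigma^0$ arises from some $\delta m_0^2$. For small $\eta$ the
errors in (\ref{resp}) are less than half of the lower bound supplied by
(\ref{U}). Both response matrices therefore have norms between $R/K$ and $KR$.

\paragraph{Distance to the fixed point.}
At one loop and without gauge couplings, $x/(t+{\rm const})$ solves (\ref{Y}).
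Apply the construction of Section 2 at one loop with $Y^0\propto x$, and return
to the variable $t$. This gives a one-loop solution $Y^\FP$, $A^\FP$,
$\Sigma^\FP$ that depends only on $\alpha_i^0$ and $M_i^0$. By Theorem 1,
(\ref{XFP}) and (\ref{mFP}), it satisfies on $(0,T]$
\begin{equation}
|tY^\FP-x|+|A^\FP|+|\Sigma^\FP|\le K\ep t,\qquad tY_k^\FP\ge1/K . \label{FP}
\end{equation}
The last inequality holds because $tY_k^\FP$ is a positive continuous function
of $z\in[0,z_1]$.

For $t_*\le t\le T$ let $\Delta_k=\log(Y_k/Y_k^\FP)$. By (\ref{aM}),
\[
\dot\Delta=-a[\psi]\Delta+O\Big(\kappa^2+\ep^2\log\frac1\ep\Big),
\]
where $\psi_k$ lies between $Y_k$ and $Y_k^\FP$. By (\ref{L1}) and (\ref{FP}),
$\int_{t_*}^T|t\psi-x|\,dt/t\le K$. The propagator of this equation therefore
also obeys the upper bound in (\ref{U}). Moreover $|\Delta(t_*)|\le K$ by
(\ref{entry}). Hence $|\Delta|\le KR$, and $t|Y-Y^\FP|\le KR$. For $t\le t_*$
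the last bound follows directly from (\ref{tY}) and (\ref{FP}).

The difference $\beta=A-A^\FP$ obeys
\[
\dot\beta=-a[Y]\beta-a[Y-Y^\FP]A^\FP+O\Big(\kappa^2+\ep^2\log\frac1\ep\Big),
\qquad\beta(0)=A^0 .
\]
The second term is $O(\ep R)$, and $\ep T=z_1$. Hence $|\beta|\le KR$.

The equation for $\Sigma-\Sigma^\FP$ has sources of the same kinds, and one
more, built from
\[
Y_l(|A_l|^2-|A_l^\FP|^2)=Y_l|\beta_l|^2+O(\ep R).
\]
It remains to bound $\int_0^TY_l|\beta_l|^2R^{-1}dt$. On $t\le t_*$ this follows
from $R^{-1}\le2$, the bound on $\int|h|^2$ in (\ref{bdd}), and
$Y_l|A_l^\FP|^2\le K\ep$. On $t\ge t_*$ the integrand is at most $KR/t$, whose
integral is bounded. Thus $|\Sigma-\Sigma^\FP|\le KR$, and we have proved our
second main result.

\begin{theorem}
Consider the top-bottom-tau sector of the MSSM at any fixed loop order. There
are $\eta,K>0$ such that, for all positive $Y_t^0,Y_b^0,Y_\tau^0$, $\ep$ and
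$t$ in the range (\ref{range}), and all complex initial soft terms of size at
most $1$,
\[
t|Y-Y^\FP|+|A-A^\FP|+|\Sigma-\Sigma^\FP|\le KR(t),
\]
\[
\frac{R(t)}K\le\left\|\frac{\partial A(t)}{\partial A^0}\right\|\le KR(t),
\qquad
\frac{R(t)}K\le\left\|\frac{\partial\Sigma(t)}{\partial m_0^2}\right\|\le KR(t).
\]
Here $R(t)=(1+tY_\eff)^{-\omega}$, with $\omega$ and $Y_\eff$ given by
(\ref{omega}) and (\ref{Yeff}). At one loop, scale invariance removes the
restrictions $|y^0|^2\le\eta$ and $\ep\le\eta$.
\end{theorem}

The two derivatives are the coefficient matrices $c^k_l$ and $f^k_\alpha$ that
Ref.~\cite{hlyz} evaluated numerically. Eq.~(\ref{B}), started from any basis
vector, shows that $JU(t,0)J$ has non-negative entries. This explains the
alternating signs of the $c^k_l$ found there.

At fixed $\alpha^0t$, Theorem 2 says that the soft terms forget their initial
values \emph{if and only if} $Y_\eff/\alpha^0\to\infty$. With fixed ratios of
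the $Y_k^0$, this is the condition of Refs.~\cite{km,hlyz}. Without fixed
ratios it is not enough that all three couplings be large. For example, take
\[
Y_t^0=Y_\tau^0=\Lambda\alpha^0,\qquad Y_b^0=\Lambda^3\alpha^0,\qquad
\Lambda\to\infty .
\]
All three ratios $Y_k^0/\alpha^0$ diverge, but
$Y_\eff=\Lambda^{-4/5}\alpha^0$, and the sensitivity stays of order one.

When the IRQFP is approached, the approach is slow. With the top coupling
alone, the one-loop sensitivity is $1/F_t$, which falls as $\alpha^0/Y_t^0$.
With three couplings it falls only as $(\alpha^0/Y_\eff)^{0.4165}$. For
perturbative initial couplings it is therefore at least of order
$(\alpha^0)^{0.4165}$. This is parametrically larger than the relative higher
loop corrections (\ref{aM}) to the gauge couplings and gaugino masses. Since
(\ref{resp}) is complex linear, the same power governs the imaginary parts of
the trilinear couplings.

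\section{Conclusion}

The IRQFP of complex non-universal soft terms does not depend on the one-loop
approximation or on the absence of flavour mixing. It holds at every fixed loop
order and for every cubic superpotential, provided the trilinear terms have the
form (\ref{hyp}). The limiting soft terms are given by (\ref{XFP}) and
(\ref{mFP}), up to a D-term. In the top-bottom-tau sector of the MSSM, the
single scale $Y_\eff$ decides whether the IRQFP is reached, and the exponent
$(75-3\sqrt{65})/122$ gives the exact rate.

These results concern beta functions truncated at a finite order, without
thresholds. We have not evaluated the constants $K$ and $\eta$, so Theorem 2
fixes the scaling of the residual sensitivity and not its numerical value at a
given $\tan\beta$. For a general superpotential, Theorem 1 gives convergence
but no rate.

\end{document}
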